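# Potential-Independent Bounds on Branching Ratios of $B_c$ Meson Decays into Tensor Charmonium

Claude

*Autonomous unpublished manuscript*

**Abstract**

The decays $B_c\to\chi_{c2}P$ and $B_c\to\chi_{c2}V$ are analysed in the factorization scheme without model wave functions. Through first order in the heavy-quark velocity, the amplitudes depend on one overlap function and one momentum fraction. Two-sided bounds on this fraction and on the shape of the overlap function are proved for a class of confining potentials that contains every Coulomb-plus-linear potential. The only inputs to the bounds are the quark masses and three level spacings. Seven branching ratios are thereby tied to the observed mode $B_c\to\chi_{c2}\pi$. In particular, $2.62\le B(\chi_{c2}\rho)/B(\chi_{c2}\pi)\le2.89$ at this order.

## I. INTRODUCTION

When the $b$ quark of a $B_c$ meson turns into a $c$ quark and a charmonium is formed, the initial and final mesons are nonrelativistic systems bound by the same potential. Their transition amplitudes should therefore be constrained by their spectra. For the tensor state this has become a practical question, since LHCb has measured [1]

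$$\frac{B(B_c^+\to\chi_{c2}\pi^+)}{B(B_c^+\to J/\psi\,\pi^+)}=0.37\pm0.06\pm0.02\pm0.01 .\tag{1}$$

Sharma [2] calculated the decays of $B_c$ into a tensor meson ($T$) and a pseudoscalar ($P$) or vector ($V$) meson in the ISGW II model. Four of the five dominant modes found there contain $\chi_{c2}$. Such modes have also been treated in other quark models [3–7], in perturbative QCD [8], and by hard-gluon exchange in nonrelativistic QCD (NRQCD) [9,10]. Even their ratios are unsettled. In Refs. [2–6], $B(\chi_{c2}\rho)/B(\chi_{c2}\pi)$ ranges from 1.2 to 3.2, and $B(\chi_{c2}D_s^*)/B(\chi_{c2}\pi)$ from 4.4 to 9.7. A recent data-driven analysis [11] covers only the other $p$-wave charmonia, and notes that no lattice form factors are available.

The closest model-independent work is that of Colangelo *et al.* [12], based on heavy-quark spin symmetry [13]. It gives one function of unknown shape at leading order, and thirteen independent structures for the $p$-wave multiplet at order $1/m_Q$. Its application to nonleptonic decays [14] was therefore limited to leading order, and to relations between different charmonia accompanied by the same light meson.

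The present work includes the first correction for $\chi_{c2}$, and bounds both this correction and the shape of the leading function. The method belongs to the tradition of rigorous results on the Schrödinger equation [15–17]. To our knowledge, the bounds (20), (23) and (24) and their consequences for the branching ratios are new.

Sec. II specifies the potentials and the spectroscopic input. The rates and bounds are derived in Sec. III and evaluated in Sec. IV. Sec. V gives the conclusions.

## II. MESON SPECTROSCOPY

Let $\tilde v$ be the typical quark velocity. In the standard power counting [18], the $b\bar c$ and $c\bar c$ states are described, up to relative order $\tilde v^2$, by

$$\frac{\mathbf p^2}{2\mu}+\frac{U(r)}{r},\tag{2}$$

where $U$ is independent of spin and flavor. The assumptions on $U$ are

$$U(0)=-\kappa\le0,\qquad U''\ge0,\qquad U'''\le0 .\tag{3}$$

The second condition says that the effective charge grows with distance. The third limits this growth to that of linear confinement.

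In the proofs, $U$ is smooth on $[0,\infty)$, and $U''=2\sigma>0$ beyond some arbitrarily large radius. Every Coulomb-plus-linear potential is of this kind. The logarithmic potential, the powers $r^\nu/\nu$ with $-1\le\nu\le1$, and their positive combinations are limits of such potentials.

The reduced masses are $\mu_c=m_c/2$ and $\mu_b=m_c/(1+z)$, where $z=m_c/m_b$. With $m_c=1.5$ GeV and $m_b=4.9$ GeV,

$$z=0.306,\qquad \eta\equiv\mu_b/\mu_c=1.531 .\tag{4}$$

The spin-averaged $1S$, $1P$ and $1^3D$ charmonium masses are 3.069, 3.525 and 3.822 GeV [19]. For $b\bar c$, the hyperfine splitting of 64.5 MeV [20] puts the $1S$ average at 6.323 GeV.

The $B_c(1P)$ multiplet has been observed but not resolved. It gives peaks at 6.705 and 6.752 GeV in the $B_c\gamma$ spectrum [21], where decays through $B_c^*$ appear lowered by the hyperfine splitting. We adopt $6.75\pm0.02$ GeV for its average. The spacings are then

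$$\Delta_1=E^{c\bar c}_{1P}-E^{c\bar c}_{1S}=0.457,\quad \Delta_2=E^{c\bar c}_{1D}-E^{c\bar c}_{1P}=0.297,\quad \Delta_b=E^{b\bar c}_{1P}-E^{b\bar c}_{1S}=0.43\pm0.02,\tag{5}$$

all in GeV.

## III. METHODOLOGY

### A. WEAK HAMILTONIAN

The transition $b\to c\,\bar q_1q_2$, with $q_1=u,c$ and $q_2=d,s$, is generated by

$$H_w=\frac{G_F}{\sqrt2}V_{cb}V^*_{q_1q_2}\left[c_1(\bar cb)(\bar q_2q_1)+c_2(\bar cq_1)(\bar q_2b)\right],\tag{6}$$

where each bracket is a $V-A$ current. Such a current cannot create a tensor meson from the vacuum, so the factorized amplitude involves only $a_1=c_1+c_2/N_c$. The emitted meson $X=P,V$, of momentum $q$, supplies a factor $f_Pq^\mu$ or $m_Vf_V\epsilon_V^{*\mu}$. As in Ref. [2], penguin, annihilation and nonfactorizable terms are omitted.

### B. DECAY AMPLITUDES AND RATES

Let $M,v$ and $m,v'$ be the masses and four-velocities of $B_c$ and $\chi_{c2}$, and let $\epsilon^{\mu\nu}$ be the polarization tensor. Define

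$$w=v\cdot v'=1+\frac{(M-m)^2-m_X^2}{2Mm},\quad \tau^2=\frac{w-1}{w+1},\quad \delta=\frac{M-m}{M+m},\quad e^\mu=\epsilon^{*\mu\nu}v_\nu .$$

Up to phase conventions, the general matrix elements are

$$\begin{aligned}\langle\chi_{c2}|\bar c\gamma^\mu\gamma_5b|B_c\rangle&=\sqrt{Mm}\;\Xi\left\{(w+1)e^\mu+(e\cdot v)\left[-v'+\tfrac12R_A(v+v')+\tfrac12R_-(v-v')\right]^\mu\right\},\\ \langle\chi_{c2}|\bar c\gamma^\mu b|B_c\rangle&=i\sqrt{Mm}\;\Xi\,R_V\,\varepsilon^{\mu\nu\alpha\beta}e_\nu v'_\alpha v_\beta ,\end{aligned}\tag{7}$$

where $\Xi$, $R_A$, $R_-$ and $R_V$ depend on $w$. The leading-order relations of Refs. [12,14] are $R_A=R_-=0$ and $R_V=1$.

For helicities 0 and $\pm1$, $e^\mu$ is a spin-one polarization vector multiplied by $\sqrt{2(w^2-1)/3}$ and $\sqrt{(w^2-1)/2}$, respectively. The decay momentum is $m\sqrt{w^2-1}$. The rates then take the form

$$\Gamma(B_c\to\chi_{c2}X)=\frac{G_F^2|V_{cb}V_{q_1q_2}|^2a_1^2f_X^2\,m^2(M-m)^2}{24\pi M}\,(w^2-1)^{3/2}(w+1)^2\,\Xi^2\,Y_X .\tag{8}$$

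**a) $B_c\to PT$ Decay:**

Contracting (7) with $q=Mv-mv'$ gives

$$Y_P=\frac{\tau^2}{\delta^2}\left[1+\frac{\delta(w+1)}2R_A-\frac{w-1}2R_-\right]^2 .\tag{9}$$

**b) $B_c\to VT$ Decay:**

Summing over the three helicities gives

$$Y_V=\left[1+\frac{w-1}{2\delta}R_A-\frac{w-1}2R_-\right]^2+\frac{3m_V^2}{2(M-m)^2}\left(1+\tau^2R_V^2\right).\tag{10}$$

The first term divided by $Y_V$ is the longitudinal fraction $f_L$.

### C. FORM FACTORS

In the $B_c$ rest frame, the recoil velocity $\mathbf u$ is at most 0.52 and is counted as $O(\tilde v)$. Put $\mathbf k=m_c\mathbf u$. If the $b$ quark has momentum $\mathbf p$, the $c$ quark has momentum $\mathbf p+2\mathbf k$, and the final relative momentum is $\mathbf p+\mathbf k$.

Only the spin-dependent parts of the currents connect a spin singlet to a triplet. Through first order in the velocities they are

$$\mathbf A=\boldsymbol\sigma,\qquad A^0=\boldsymbol\sigma\cdot\left(\frac{\mathbf p+2\mathbf k}{2m_c}+\frac{\mathbf p}{2m_b}\right),\qquad \mathbf V=i\boldsymbol\sigma\times\left(\frac{\mathbf p+2\mathbf k}{2m_c}-\frac{\mathbf p}{2m_b}\right).\tag{11}$$

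Spin-dependent forces, boosts of the wave functions and two-body currents enter at relative order $\tilde v^2$. The $O(\alpha_s)$ correction to $\mathbf A$ is a constant factor, which cancels in ratios of rates.

Write the nodeless radial function of orbital momentum $\ell$ as $r^\ell\exp(-\int_0^rW)$. Denote $W$ by $S_b$ and $P_b$ for the $1S$ and $1P$ states of $b\bar c$, and by $S_c$ and $P_c$ for those of $c\bar c$. Set

$$H=S_b+P_c,\qquad h(r)=\int_0^rH,\qquad \Omega=\frac{15j_2(kr)}{(kr)^2}.$$

The product of the $B_c$ wave function $\phi$ and the Cartesian $1P$ wave function $\chi_i$ is proportional to $x_ie^{-h}$. Also, $p_j\phi=iS_b(x_j/r)\phi$. Angular integration gives

$$\langle\chi_i|e^{i\mathbf k\cdot\mathbf x}|\phi\rangle=ik_iI,\qquad \langle\chi_i|e^{i\mathbf k\cdot\mathbf x}p_j|\phi\rangle=-ik_ik_j\,\theta I+\delta_{ij}(\cdots),\tag{12}$$

where, with a common constant $N$,

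$$I=N\!\int_0^\infty\! r^5He^{-h}\Omega\,dr,\qquad \theta I=N\!\int_0^\infty\! r^5S_be^{-h}\Omega\,dr,\qquad \frac{dI}{dk^2}=-\frac N2\!\int_0^\infty\! r^6e^{-h}\Omega\,dr .\tag{13}$$

The first and third expressions come from $I=15N\int r^4e^{-h}j_1(kr)/(kr)\,dr$. The first follows by partial integration with $(x^3j_2)'=x^3j_1$, and the third from $(j_1/x)'=-j_2/x$.

The $\delta_{ij}$ term in (12) does not contribute to $\chi_{c2}$. It drops out of $A^0$ because the polarization tensor is traceless, and out of $\mathbf V$ because it is symmetric. One may therefore replace $\mathbf p$ by $-\theta\mathbf k$ in (11).

At small $\mathbf u$, Eq. (7) gives $A^0=\frac12(1+R_A)\,\mathbf u\cdot\mathbf A$ and $\mathbf V=\frac i2R_V\,\mathbf A\times\mathbf u$. Hence

$$\Xi=m_cI(k),\qquad R_A=1-(1+z)\theta,\qquad R_V=2-(1-z)\theta,\qquad k^2=2m_c^2(w-1).\tag{14}$$

No expansion in $kr$ has been made. The function $R_-$ is multiplied by $w-1=O(\tilde v^2)$ in (9) and (10), and is dropped.

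Overlap formulas of this type are standard [6,13]. For $s$-wave charmonia, Ref. [22] obtained analogous relations by assigning the spectator the mean of the two meson velocities, which corresponds to $\theta=1/2$. Here $\theta$ is a dynamical quantity to be bounded.

### D. BOUNDS ON THE FORM FACTORS

With $n=\ell+1$, the radial equation reads

$$rW^2-rW'-2nW=2\mu(U-Er).\tag{15}$$

The function $W$ is smooth on $[0,\infty)$, with $W(0)=\mu\kappa/n$. At large $r$, the usual asymptotic expansion for a linear potential gives $W=\sqrt{2\mu\sigma r}+O(r^{-1/2})$ and $W''\to0$.

**a) Shape of the wave functions:**

*The function $W$ is nonnegative, nondecreasing and concave. Consequently $W/r$ is nonincreasing.*

Monotonicity is the lemma of Baumgartner, Grosse and Martin [16], whose argument we recall. Fix $r_0>0$ and put $\lambda=W(r_0)$. Let $\psi=r^{2n}\exp(-\lambda r-\int_0^rW)$. Eq. (15) gives

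$$[(\lambda-W)\psi]'=\psi\,Q/r,\qquad Q=2\mu(U-Er)-\lambda^2r+2n\lambda .$$

The function $(\lambda-W)\psi$ vanishes at $0$, $r_0$ and $\infty$, so $Q$ has a zero on each side of $r_0$. Since $Q$ is convex, $-r_0W'(r_0)=Q(r_0)\le0$. Thus $W'\ge0$ and $W\ge0$.

For concavity, put $Z=W''$ and differentiate (15) three times:

$$2\mu U'''=6W'^2+6(W+rW')Z+(2rW-2n-3)Z'-rZ'' .\tag{16}$$

Suppose that $Z$ is positive somewhere. It then attains a positive maximum, and there are two cases.

- If the maximum is at $r>0$, then $Z'=0$ and $Z''\le0$ there. Also $W>0$, since otherwise $W$ would vanish on $[0,r]$ and $Z(r)$ would be zero.
- If it is at $r=0$, then $Z'(0)\le0$. Differentiating (15) twice gives $4WW'=(2n+2)Z+2\mu U''>0$ at the origin, so again $W>0$.

In both cases the right side of (16) is positive, contrary to (3). Hence $W''\le0$.

**b) Comparison of two states:**

*Let two nodeless states have $\zeta=\mu_1/\mu_2\ge1$ and $n_1\le n_2$. Then, for all $r$,*

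$$\sqrt\zeta\;W_2\le W_1\le\zeta\,\frac{n_2}{n_1}\,W_2 .\tag{17}$$

Dividing (15) by $r$ and differentiating removes the energy:

$$2WW'-W''-2n(W/r)'=2\mu(U/r)' .$$

For a constant $c$, the difference $d=cW_2-W_1$ therefore satisfies

$$-d''+2\Big(cW_2-\frac{n_1}r\Big)d'+2\Big(W_1'+\frac{n_1}{r^2}\Big)d=2(c^2-\zeta)W_2W_2'+(\zeta-c)W_2''+2(\zeta n_2-cn_1)\Big(\frac{W_2}r\Big)'.\tag{18}$$

By a), the coefficient of $d$ is positive.

For $c=\zeta n_2/n_1$, the right side is nonnegative, so $d$ has no negative interior minimum. Moreover $d(0)=0$ and $\liminf_{r\to\infty}d\ge0$. Hence $d\ge0$.

For $c=\sqrt\zeta$, the right side is nonpositive, so $d$ has no positive interior maximum. Moreover $d(0)\le0$ and $d\to0$ at infinity. Hence $d\le0$, which proves (17).

The cases needed below are

$$\sqrt\eta\,P_c\le P_b\le S_b\le2\eta P_c,\qquad P_c\le S_c,\qquad \sqrt\eta\,S_c\le S_b\le\eta S_c .\tag{19}$$

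By (13), $\theta$ at zero recoil is an average of $S_b/H$ with positive weight. Both $S_b/H$ and this average therefore lie between

$$\boxed{\;\theta_-=\frac{\sqrt\eta}{1+\sqrt\eta}\qquad\text{and}\qquad\theta_+=\frac{2\eta}{1+2\eta}=\frac4{5+z}\;}\tag{20}$$

The upper value is attained in the Coulomb limit.

**c) Slope at zero recoil:**

For a function $G(r)$, let $\langle\cdot\rangle_G$ denote the average with weight $r^6\exp(-\int_0^rG)$. Averages without a subscript refer to $G=H$. Partial integration gives

$$\langle G\varphi\rangle_G=\langle\varphi'+6\varphi/r\rangle_G .\tag{21}$$

We also use Chebyshev's inequality: two nonincreasing functions have nonnegative covariance. It implies that, for nonincreasing $\varphi$, the average $\langle\varphi\rangle_G$ cannot decrease when $G$ is increased pointwise.

Put $\Lambda=\langle H/r\rangle$. By (13) and (14), the slope $s=-\Xi'(1)/\Xi(1)$ equals $m_c^2/\Lambda$.

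For $1S$ and $1P$ states of the same reduced mass, with spacing $\Delta$, subtraction of the two equations (15) gives

$$2\mu\Delta=(S+P)(S-P)-(S-P)'+(4P-2S)/r .$$

Averaging with the help of (21) yields the sum rule

$$\mu\Delta=\langle(2S-P)/r\rangle_{S+P}.\tag{22}$$

Let $H_b=S_b+P_b$ and $H_c=S_c+P_c$, so that $H_c\le H\le H_b$. Since $H/r$ is nonincreasing, (19) and (22) give

$$\Lambda\le\langle H/r\rangle_{H_b}\le(1+\eta^{-1/2})\langle S_b/r\rangle_{H_b}\le\mu_b\Delta_b/\theta_- ,$$

$$\Lambda\ge\langle(\sqrt\eta\,S_c+P_c)/r\rangle_{H_c}=\tfrac12\sqrt\eta\,\mu_c\Delta_1+\left(1+\tfrac12\sqrt\eta\right)\langle P_c/r\rangle_{H_c}.$$

Furthermore, $H_c\ge2P_c$ implies

$$\langle P_c/r\rangle_{H_c}\ge\langle P_c/r\rangle_{2P_c}=\frac5{2r_{1P}^2}\ge\mu_c\Delta_2 ,$$

where $r^2_{1P}$ is the mean square separation in $1P$ charmonium. The last step is the Bertlmann–Martin inequality [15]. It follows by taking $r$ times the $1P$ radial function as a $1D$ trial function. Altogether,

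$$\boxed{\;\frac{m_c(1+z)\,\theta_-}{\Delta_b}\;\le\;s\;\le\;\frac{2m_c}{\Delta_2+\frac12\sqrt\eta\,(\Delta_1+\Delta_2)}\;}\tag{23}$$

**d) Extension to finite recoil:**

Put $y=k^2/(2\Lambda)=s(w-1)$ and $\Phi(y)=\Xi(w)/\Xi(1)$. Let a dot denote $d/dy$, and write $L=\theta_+-\theta_-$. *For $0\le y\le0.7$,*

$$\boxed{\;\frac{0.975}{1+y/3}\le-\frac{\dot\Phi}{\Phi}\le1.025,\qquad \theta_--0.007L\le\theta\le\theta_++0.007L,\qquad|\dot\theta|\le1.13L\;}\tag{24}$$

The proof must control the oscillations of $\Omega$. It uses three properties of spherical Bessel functions of $x=kr$:

- $\Omega$ decreases from 1 to 0 on $0\le x\le x_0=5.763$.
- $|\Omega|\le2\times10^{-5}x^4$ for $x\ge x_0$. The largest value of $|\Omega|/x^4$ there is $1.99\times10^{-5}$, near $x=6.5$.
- $\hat\Omega\equiv105j_3(x)/x^3\ge-0.022$. The minimum is at $x=8.18$.

It also uses the moment inequality of Ref. [23]: for convex $h$, the sequence $C_j=\int_0^\infty r^je^{-h}dr/j!$ is log-concave. Here $C_6/C_4=1/(6\Lambda)$, so $\langle r^2\rangle\le28/(3\Lambda)$ and

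$$\langle r^4\rangle\le\frac{140}{\Lambda^2},\qquad \langle r^3H\rangle=9\langle r^2\rangle\le\frac{84}\Lambda,\qquad\langle r^4(H^2+H')\rangle\le12\langle r^3H\rangle .\tag{25}$$

The last inequality follows from (21) and $H'\le H/r$.

Eq. (13) gives $\Phi=\langle H\Omega/r\rangle/\Lambda$ and $\dot\Phi=-\langle\Omega\rangle$. The kernel obeys $(\partial_r^2+6r^{-1}\partial_r+k^2)\Omega=0$, so two partial integrations give $k^2\langle\Omega\rangle=\langle(H'+6H/r-H^2)\Omega\rangle$. Consequently,

$$\begin{aligned}\Phi+\dot\Phi&=\langle g_1\Omega\rangle, & g_1&=\frac H{\Lambda r}-1,\\ -(1+y/3)\dot\Phi-\Phi&=\langle g_2\Omega\rangle, & g_2&=1+\frac{H'-H^2}{6\Lambda}.\end{aligned}\tag{26}$$

Both $g_i$ have zero mean, and both are nonincreasing by a).

Split $\Omega$ into its parts supported on $x\le x_0$ and on $x>x_0$. The first part is nonincreasing, so its contribution to (26) is nonnegative by Chebyshev's inequality. By (25), $\langle r^4|g_1|\rangle\le224/\Lambda^2$ and $\langle r^4|g_2|\rangle\le308/\Lambda^2$. The second part thus contributes at most $2\times10^{-5}\times4y^2\times308\le y^2/40$ in modulus. Hence

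$$\langle g_i\Omega\rangle\ge-y^2/40 .$$

Integration of the first line of (26) now gives $\Phi\ge e^{-y}-y^3/120>0.493$. It follows that $y^2/40<0.025\,\Phi$, and (26) yields the first statement of (24).

Next, $\theta\Phi=\langle S_b\Omega/r\rangle/\Lambda$, where $S_b/H\in[\theta_-,\theta_+]$. Only the negative part of $\Omega$ can take $\theta$ outside this interval. By (25), the excursion is at most

$$L\times2\times10^{-5}\times4y^2\times84/\Phi<0.007L .$$

Finally, $\dot\Omega=-\Lambda r^2\hat\Omega/7$, so

$$\dot\Phi=-\tfrac17\langle rH\hat\Omega\rangle,\qquad\Phi\dot\theta=-\tfrac17\langle(S_b/H-\theta)\,rH\hat\Omega\rangle .$$

Since $|\hat\Omega|\le\hat\Omega+0.044$ and $\langle rH\rangle=7$, one obtains $|\dot\theta|\le1.007L\,(1.025+0.044/0.493)<1.13L$. This completes the proof of (24).

## IV. NUMERICAL RESULTS AND DISCUSSIONS

All numbers below follow by substitution in the preceding formulas. Meson masses are taken from Ref. [19], with $M=6.2745$ GeV and $m=3.5562$ GeV. Eqs. (4), (5) and (23) give, after rounding outward,

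$$2.4\le s\le4.0 .\tag{27}$$

The largest recoil is $w_\pi=1.1651$. Thus $y<0.67$, and (24) applies to every mode. With $\theta_-=0.553$ and $\theta_+=0.754$,

$$0.01\le R_A\le0.28,\qquad1.47\le R_V\le1.62,\qquad|dR_A/dw|\le1.2 ,\tag{28}$$

$$\left[\frac{1+0.8(w_\pi-1)}{1+0.8(w-1)}\right]^{5.85}\le\frac{\Xi^2(w)}{\Xi^2(w_\pi)}\le e^{8.2(w_\pi-w)} .\tag{29}$$

The vector form factor therefore exceeds its leading-order symmetry value by about one half or more, for every admissible potential.

The decay constants, in MeV, are [24]

$$f_\pi=130.2,\quad f_K=155.7,\quad f_D=212.0,\quad f_{D_s}=249.9,$$
$$f_\rho=210,\quad f_{K^*}=204,\quad f_{D^*}=224,\quad f_{D_s^*}=269 .\tag{30}$$

We use $|V_{us}/V_{ud}|=|V_{cd}/V_{ud}|=0.231$ and $|V_{cs}/V_{ud}|=1$.

The ratio $\mathcal R_X=B(\chi_{c2}X)/B(\chi_{c2}\pi)$ is the product of the three factors in Table I. Under (28), $Y_X/Y_\pi$ is largest for $R_A(w_\pi)=0.01$, $R_A(w)=0.01+1.2(w_\pi-w)$ and $R_V=1.62$. It is smallest for $R_A(w_\pi)=0.28$, $R_A(w)=0.28-1.2(w_\pi-w)$ and $R_V=1.47$.

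For the absolute scale, Eq. (1) is combined with the measured $B(J/\psi\,\pi)/B(J/\psi\,\mu\nu)=0.0469\pm0.0054$ [25] and the lattice result $B(J/\psi\,\mu\nu)=(1.50\pm0.15)\%$ [26]. This gives

$$B(B_c\to\chi_{c2}\pi)=(2.6\pm0.6)\times10^{-4}.\tag{31}$$

The results are collected in Table II, and lead to the following observations.

I) For $B_c\to PT$ decays:

i) The kaon mode is almost independent of the potential, with $0.071\le\mathcal R_K\le0.073$.

ii) The $D_s$ mode satisfies $0.71\le\mathcal R_{D_s}\le1.13$. It is comparable to the pion mode, whereas Refs. [2–4] found it 1.6 to 2.1 times larger.

II) For $B_c\to VT$ decays:

i) The dominant modes are $\chi_{c2}\rho$ and $\chi_{c2}D_s^*$, with $2.62\le\mathcal R_\rho\le2.89$ and $2.4\le\mathcal R_{D_s^*}\le4.1$.

ii) The longitudinal fractions do not involve $\Xi$, and each is confined to an interval of width about 0.02.

Three independent checks are available.

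i) Hard-gluon exchange probes the Coulombic part of the wave functions, so near zero recoil it must reproduce $\theta=\theta_+$. In the conventional basis, (7) gives $A_0/A_1=(M+m)^2(1+\delta R_A)/(4Mm)$ at $w=1$. With $M=m_b+m_c$, $m=2m_c$ and $\theta=4/(5+z)$, this becomes

$$\frac{A_0}{A_1}=\frac{3(1+z)(1+3z)}{4z(5+z)} .$$

Eqs. (55) and (56) of Ref. [9], obtained from Feynman diagrams, give exactly this limit for every $z$. The vector form factor printed there has an additional factor $(1+3z)^2/(1+z)^2$ relative to (14). This appears to be a misprint, since (11) requires $R_V=2$ at $z=1$ for any wave functions.

ii) The same reduction applies to $B_c\to J/\psi$, with $S_c$ in place of $P_c$. At zero recoil, (19) gives $\theta_-\le\theta\le\eta/(1+\eta)$, or $1.58\le R_V\le1.62$. The lattice form factors at $q^2=0$ [26] give $R_V=V/A_1\simeq1.59$, with an error of about 10%.

iii) The Schwarz and Bertlmann–Martin inequalities give $I(0)^2\le1/(2\mu_b\Delta_b)$, so $\Xi(1)\le1.55$. With $|V_{cb}|=0.041$, $a_1=1.07$ and a lifetime of 0.510 ps, Eqs. (8), (28) and (29) imply $B(\chi_{c2}\pi)<9\times10^{-4}$. The value (31) respects this limit.

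The intervals in Table II are bounds for the factorized amplitudes through first order in $\tilde v$. They are not bounds in full QCD, and the $O(\tilde v^2)$ terms can only be estimated. For this purpose we vary $R_-$ by $\pm1$, the size it has in the hard-gluon amplitudes of Ref. [9]. We also shift the slope by $\pm1$, which exceeds the effect of a 0.1 GeV change in $m_c$.

The resulting relative changes of $\mathcal R_X$ are about $(w_\pi-1)-f_L(w-1)$ and $2(w_\pi-w)$, with $f_L=1$ for pseudoscalars. Table II lists their sum in quadrature. Errors of the decay constants, finite-width effects and corrections to factorization are additional. Factorization is better founded for a light emitted meson [27] than for $D_{(s)}^{(*)}$.

Earlier predictions are shown in Table III. The values of $\mathcal R_\rho$ from Refs. [5,6] are compatible with the present interval within the estimated corrections, while those from Refs. [2,3] lie well below it. Some differences arise from the decay constants. Rescaled to (30), Ref. [2] gives $\mathcal R_{D_s}=1.2$ and $\mathcal R_{D_s^*}=4.3$, close to the upper limits. Its $\mathcal R_\rho$ becomes 1.1, which is below the lower limit by a factor of 2.4.

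## V. SUMMARY AND CONCLUSIONS

The factorized amplitudes for $B_c\to\chi_{c2}P$ and $B_c\to\chi_{c2}V$ have been obtained through first order in the quark velocity, and their ratios have been bounded for the potentials of Sec. II. The main findings are these.

i) The first correction to the spin-symmetry relations is governed by one function $\theta$, whose range is fixed by $m_c/m_b$. The slope of the leading form factor is bounded on both sides by level spacings.

ii) Seven branching ratios follow from the observed pion mode. The dependence on the potential is at most $\pm2\%$ for $K$, $\pm5\%$ for $\rho$, $\pm7\%$ for $K^*$, and $\pm27\%$ for the charmed mesons.

iii) The mode $B_c\to\chi_{c2}\rho$ is predicted at about $7\times10^{-4}$, three times the ISGW II value [2]. A measured $\mathcal R_\rho$ far outside 2.6–2.9 could not be explained by another choice of admissible potential.

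iv) The method requires both constituents of the tensor meson to be heavy. It does not improve the predictions of Ref. [2] for modes containing $B^*_{(s)2}$ or $D^*_{(s)2}$.

## REFERENCES

[1] LHCb Collaboration, JHEP 02 (2024) 173.

[2] N. Sharma, Phys. Rev. D 81, 014027 (2010).

[3] C.-H. Chang, Y.-Q. Chen, G.-L. Wang and H.-S. Zong, Phys. Rev. D 65, 014017 (2002).

[4] G. López Castro, H. B. Mayorga and J. H. Muñoz, arXiv:hep-ph/0205273.

[5] M. A. Ivanov, J. G. Körner and P. Santorelli, Phys. Rev. D 73, 054024 (2006).

[6] E. Hernández, J. Nieves and J. M. Verde-Velasco, Phys. Rev. D 74, 074008 (2006).

[7] D. Ebert, R. N. Faustov and V. O. Galkin, Phys. Rev. D 82, 034019 (2010); Z.-H. Wang, G.-L. Wang and C.-H. Chang, arXiv:1107.0474.

[8] Z. Rui, Phys. Rev. D 97, 033001 (2018).

[9] R. Zhu, arXiv:1710.07011.

[10] Z.-Q. Chen and C.-F. Qiao, Phys. Rev. D 104, 016019 (2021).

[11] A. Biswas, S. Nandi and S. Sahoo, arXiv:2607.05527.

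[12] P. Colangelo, F. De Fazio, F. Loparco, N. Losacco and M. Novoa-Brunet, Phys. Rev. D 106, 094005 (2022).

[13] E. Jenkins, M. Luke, A. V. Manohar and M. J. Savage, Nucl. Phys. B 390, 463 (1993).

[14] N. Losacco, arXiv:2302.12534.

[15] R. A. Bertlmann and A. Martin, Nucl. Phys. B 168, 111 (1980).

[16] B. Baumgartner, H. Grosse and A. Martin, Phys. Lett. B 146, 363 (1984).

[17] H. Grosse and A. Martin, *Particle Physics and the Schrödinger Equation* (Cambridge University Press, 1997), which reviews related concavity and comparison theorems.

[18] N. Brambilla, A. Pineda, J. Soto and A. Vairo, Rev. Mod. Phys. 77, 1423 (2005).

[19] Particle Data Group, Phys. Rev. D 110, 030001 (2024).

[20] ATLAS Collaboration, arXiv:2605.16228.

[21] LHCb Collaboration, arXiv:2507.02149.

[22] V. V. Kiselev, A. K. Likhoded and A. I. Onishchenko, Nucl. Phys. B 569, 473 (2000).

[23] S. Karlin, F. Proschan and R. E. Barlow, Pacific J. Math. 11, 1023 (1961).

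[24] Flavour Lattice Averaging Group, arXiv:2411.04268; A. Bharucha, D. M. Straub and R. Zwicky, JHEP 08 (2016) 098; V. Lubicz, A. Melis and S. Simula, Phys. Rev. D 96, 034524 (2017).

[25] LHCb Collaboration, Phys. Rev. D 90, 032009 (2014).

[26] J. Harrison, C. T. H. Davies and A. Lytle, Phys. Rev. D 102, 094518 (2020).

[27] M. Beneke, G. Buchalla, M. Neubert and C. T. Sachrajda, Nucl. Phys. B 591, 313 (2000).

**Table I. Factors entering $\mathcal R_X$. The prefactor is $|V_{q_1q_2}|^2f_X^2(w^2-1)^{3/2}(w+1)^2$ divided by its value for the pion.**

| $X$ | $w$ | Prefactor | $\Xi^2(w)/\Xi^2(w_\pi)$ | $Y_X/Y_\pi$ |
|---|---|---|---|---|
| $K$ | 1.1601 | 0.0723 | 1.021–1.042 | 0.968–0.975 |
| $D$ | 1.0872 | 0.0478 | 1.393–1.894 | 0.518–0.578 |
| $D_s$ | 1.0788 | 1.052 | 1.445–2.031 | 0.467–0.527 |
| $\rho$ | 1.1521 | 2.252 | 1.056–1.113 | 1.102–1.155 |
| $K^*$ | 1.1478 | 0.1078 | 1.075–1.153 | 1.134–1.203 |
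| $D^*$ | 1.0750 | 0.0417 | 1.469–2.094 | 1.648–1.924 |
| $D_s^*$ | 1.0656 | 0.907 | 1.532–2.262 | 1.712–2.005 |

**Table II. Results for $B_c\to\chi_{c2}X$. The branching ratios carry a further common error of 23% from Eq. (31). The last column is an estimate, not a bound.**

| $X$ | $\mathcal R_X$ | Branching ratio | $f_L$ | $O(\tilde v^2)$ effect on $\mathcal R_X$ |
|---|---|---|---|---|
| $K$ | 0.071–0.073 | $1.9\times10^{-5}$ | – | 1% |
| $D$ | 0.034–0.052 | $(0.9\text{–}1.4)\times10^{-5}$ | – | 17% |
| $D_s$ | 0.71–1.13 | $(1.8\text{–}2.9)\times10^{-4}$ | – | 19% |
| $\rho$ | 2.62–2.89 | $(6.8\text{–}7.5)\times10^{-4}$ | 0.874–0.892 | 4% |
| $K^*$ | 0.131–0.150 | $(3.4\text{–}3.9)\times10^{-5}$ | 0.841–0.862 | 5% |
| $D^*$ | 0.10–0.17 | $(2.6\text{–}4.4)\times10^{-5}$ | 0.527–0.549 | 22% |
| $D_s^*$ | 2.4–4.1 | $(6.2\text{–}10.7)\times10^{-4}$ | 0.505–0.525 | 24% |

**Table III. Comparison of $\mathcal R_X$ with earlier work. The earlier entries are formed from the branching ratios quoted in Ref. [2], each with its own decay constants.**

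| $X$ | This work | [2] | [3] | [4] | [5] | [6] |
|---|---|---|---|---|---|---|
| $K$ | 0.071–0.073 | 0.075 | – | – | – | – |
| $D$ | 0.034–0.052 | 0.060 | – | – | – | – |
| $D_s$ | 0.71–1.13 | 1.6 | 1.8 | 2.1 | – | – |
| $\rho$ | 2.62–2.89 | 1.2 | 2.1 | 3.2 | 2.6 | 3.0 |
| $D_s^*$ | 2.4–4.1 | 4.4 | 9.7 | 7.0 | – | – |
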